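# LOCALISING SUBCATEGORIES OF DERIVED CATEGORIES OF GENTLE AND QUASI-HEREDITARY ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the unbounded derived category of a gentle algebra has either finitely many localising subcategories or a proper class of them. The first case occurs exactly when the surface of the algebra is a disc with at most one puncture. The same dichotomy holds for every algebra with a full exceptional sequence, and so for every quasi-hereditary algebra. There the finite case occurs exactly for the algebras derived equivalent to Dynkin quivers.

## 1 Introduction

In this paper we decide, for two large families of finite dimensional algebras, whether the localising subcategories of the unbounded derived category can be classified. A full triangulated subcategory is *localising* if it is closed under arbitrary coproducts. Every thick subcategory of perfect complexes generates one and can be recovered from it, so this problem extends the classification of thick subcategories.

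Neeman solved the problem for commutative noetherian rings [N1], and Benson, Iyengar and Krause for finite $p$-groups [BIK]. For a Dynkin quiver the answer is the lattice of non-crossing partitions of Ingalls and Thomas [IT], which Antieau and Stevenson extended to noetherian coefficients [AnS]. The closest work to ours is that of Krause and Stevenson on the Kronecker algebra [KS], continued in [AHS]. They classified the kernels of coproduct-preserving cohomological functors and asked whether there are other localising subcategories. They also observed that localising subcategories were known to form a set only where they had been classified.

Gentle algebras go back to Assem and Skowroński [AS]. Their derived categories are described by curves on a surface, through the work of Haiden, Katzarkov and Kontsevich [HKK], Lekili and Polishchuk [LP], and Opper, Plamondon and Schroll [OPS].

Our starting point is the use of this model to classify thick subcategories. Broomhead did this for discrete derived categories [Br]. Page then classified, by arc-collections, the finitely generated Ext-connected thick subcategories containing a string object, for every gentle algebra of finite global dimension [Pa]. One might expect a similar description of the localising subcategories, at least for discrete derived categories. These have no one-parameter families of objects, and even their pure-injective objects are understood [ALPP]. We show that this expectation fails for every gentle algebra of finite global dimension whose quiver is not a tree.

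Section 2 recalls the background we need. In Section 3 we show how certain large bricks give rise to localising subcategories. Section 4 constructs such bricks for the Kronecker quiver, with the essential property that they can be graded whatever the degrees of the two arrows. This lets us reach algebras with no one-parameter families, through the following criterion from Section 5.

**Theorem** (Corollary 5.4). Let $A$ be a proper dg algebra with an exceptional pair $(E,F)$ of perfect complexes such that $\sum_n\dim\operatorname{Hom}(E,F[n])\geq 2$. Then $\mathsf D(A)$ has a proper class of localising subcategories.

In Section 6 we deduce an analogue of Gabriel's theorem.

**Theorem** (Theorem 6.3). Let $A$ be a proper dg algebra with a full exceptional sequence, for example a quasi-hereditary algebra. If $A$ is derived equivalent to a product of path algebras of Dynkin quivers, then $\mathsf D(A)$ has finitely many localising subcategories. Otherwise it has a proper class of them.

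Section 7 gives the answer for all gentle algebras, with any grading and of any global dimension.

**Theorem** (Theorem 7.3). Let $\Lambda$ be a graded gentle algebra. If its surface is a disc with at most one puncture, then $\mathsf D(\Lambda)$ has finitely many localising subcategories, and they correspond bijectively to the thick subcategories of perfect complexes. Otherwise it has a proper class of them.

**Remark 1.1.** The dichotomy is not governed by representation type. There is a proper class already for a five-dimensional algebra with five indecomposable modules and a discrete derived category (see Example 8.1).

**Remark 1.2.** The hypothesis of Theorem 6.3 cannot simply be dropped (see Example 8.2). We do not know whether its conclusion holds for every algebra of finite global dimension.

Several ideas in the proofs are borrowed. Lemma 3.3 is a transfinite form of Ringel's simplification [R1], and large bricks for the Kronecker algebra were first found by Ringel (see [R2]). Lemma 4.5 is a sliding hump argument of the kind used by Chase [Ch]. The removal of unwanted homomorphisms one at a time in Lemma 4.6, at a strong limit cardinal of countable cofinality, comes from abelian group theory (see [Sh]). All our results are theorems of ZFC.

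## 2 Background

We fix an algebraically closed field $k$. Modules are right modules and may have any dimension. A graded algebra is regarded as a dg algebra with zero differential.

### 2.1 Localising subcategories

A dg algebra $A$ is *proper* if its total cohomology is finite dimensional. We write $\mathsf D(A)$ for its unbounded derived category and $\operatorname{per}A$ for the perfect complexes, and we put
$$\operatorname{Hom}^*(X,Y)=\bigoplus_{n\in\mathbb Z}\operatorname{Hom}(X,Y[n]),\qquad \operatorname{End}^*(X)=\operatorname{Hom}^*(X,X).$$
The localising subcategory generated by a set $\mathcal X$ of objects is $\operatorname{Loc}(\mathcal X)$. Localising subcategories are closed under direct summands. We use two standard results.

* For $X\in\operatorname{per}A$, the functor $\operatorname{RHom}(X,-)$ restricts to an equivalence $\operatorname{Loc}(X)\simeq\mathsf D(\operatorname{REnd}X)$ [Ke].
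* For a thick subcategory $\mathsf T$ of $\operatorname{per}A$ we have $\operatorname{Loc}(\mathsf T)\cap\operatorname{per}A=\mathsf T$ [N2].

We call $X$ *formal* if the dg algebra $\operatorname{REnd}X$ is quasi-isomorphic to $\operatorname{End}^*(X)$.

We use the words "proper class" in the following strong sense.

**Definition 2.1.** $\mathsf D(A)$ has *a proper class of localising subcategories* if for every set $I$ there are objects $(Y_i)_{i\in I}$ such that $Y_i\notin\operatorname{Loc}(Y_j\mid j\neq i)$ for all $i$.

In this situation $J\mapsto\operatorname{Loc}(Y_j\mid j\in J)$ is an order embedding of the power set of $I$. Hence every partially ordered set embeds in the lattice of localising subcategories, and no set can parametrise them.

**Definition 2.2.** An object $E\in\operatorname{per}A$ is *exceptional* if $\operatorname{End}^*(E)=k$. A sequence $(E_1,\dots,E_n)$ of exceptional objects is an *exceptional sequence* if $\operatorname{Hom}^*(E_j,E_i)=0$ for $j>i$. It is an *exceptional pair* if $n=2$, and it is *full* if it generates $\operatorname{per}A$ as a thick subcategory.

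By a Dynkin quiver we mean one of type $A$, $D$ or $E$.

**Lemma 2.3.** If $Q$ is a finite disjoint union of Dynkin quivers, then $\mathsf D(kQ)$ has finitely many localising subcategories, and each is generated by perfect complexes.

**Proof:** Since $kQ$ is hereditary, every complex is the direct sum of its shifted cohomology modules. Since it is representation-finite, every module is a direct sum of copies of the finitely many finite dimensional indecomposables [RT]. A localising subcategory is therefore generated by those of these indecomposables that it contains. ∎

### 2.2 The geometric model

Let $\Lambda=kQ/I$ be a connected finite dimensional gentle algebra whose arrows have arbitrary integer degrees. By [OPS, Section 1] it determines a compact oriented surface $\Sigma$ with a finite non-empty set $M\subset\partial\Sigma$ of marked points. The surface retracts onto a ribbon graph whose vertex set is $M$ and whose edges are the vertices of $Q$. Its fundamental group is that of the graph underlying $Q$.

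We call the boundary components without marked points *punctures*. They correspond to the oriented cycles of $Q$ in which every pair of consecutive arrows is a relation. Thus $\Sigma$ is a disc exactly when $Q$ is a tree. It is a once-punctured disc exactly when $Q$ has a single cycle and that cycle is oriented with full relations.

An *arc* is a non-contractible path with end points in $M$. Arcs with disjoint interiors have linearly ordered half-edges at each marked point. An *angle* is a pair of distinct half-edges at the same marked point, directed by this order.

**Theorem 2.4** ([HKK, Sections 3.3 and 3.4], [LP, Section 3.2], [OPS, Sections 2–4]). Each arc $\gamma$ determines an object $X_\gamma\in\operatorname{per}\Lambda$ up to shift, and the edges of the ribbon graph give the indecomposable summands of $\Lambda$. Moreover:

1. If $\gamma$ is homotopic to a concatenation of arcs $\gamma_1,\dots,\gamma_r$, then $X_\gamma$ lies in the thick subcategory generated by the $X_{\gamma_i}$.
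2. Let $\gamma_1,\dots,\gamma_r$ be pairwise non-homotopic arcs without interior intersections or self-intersections. Suppose that every component of their complement meets $\partial\Sigma$. Then $X=\bigoplus X_{\gamma_i}$ is formal, and $\operatorname{End}^*(X)$ has a homogeneous basis consisting of the $r$ identity maps and the angles. Two angles compose to their sum if the second begins at the half-edge where the first ends, and to zero otherwise.

Part 2 is the definition of the $A_\infty$-category of an arc system in [HKK]. The higher products there count discs bounded by the arcs, and our hypothesis excludes such discs. If $\Sigma$ has punctures, one first adds a marked point to each of them. Then $\operatorname{per}\Lambda$ is the thick subcategory of the resulting Fukaya category generated by the edges of the ribbon graph, and by part 1 it contains all arcs with end points in $M$.

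## 3 Preliminaries

### 3.1 Modules filtered by bricks

Let $\Gamma$ be a $k$-algebra. A *chain* in a module $N$ is an increasing family of submodules $(N^\alpha)_{\alpha\leq\mu}$, indexed by an ordinal, such that $N^\mu=N$ and $N^\delta=\bigcup_{\alpha<\delta}N^\alpha$ for each limit ordinal $\delta\le\mu$. Its *factors* are the modules $\operatorname{gr}^\alpha N=N^{\alpha+1}/N^\alpha$.

Let $\mathcal S$ be a set of modules. An *$\mathcal S$-filtration* is a chain with $N^0=0$ whose non-zero factors are isomorphic to members of $\mathcal S$. We write $\operatorname{Filt}(\mathcal S)$ for the class of modules which have one.

**Definition 3.1.** The set $\mathcal S$ is a *semibrick* if each member has endomorphism ring $k$ and there are no non-zero maps between distinct members. It is *tight* if, whenever $(N^\alpha)_{\alpha\leq\mu}$ is an $\mathcal S$-filtration of limit length $\mu$ and $S\in\mathcal S$, every map $S\to N^\mu$ has image in some $N^\alpha$ with $\alpha<\mu$.

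A subset of a tight semibrick is again a tight semibrick.

**Lemma 3.2.** Let $\mathcal S$ be a tight semibrick, let $(N^\alpha)$ be an $\mathcal S$-filtration of $N$, and let $f:S\to N$ be non-zero with $S\in\mathcal S$. Then $f$ is injective and $N^{\beta+1}=N^\beta\oplus f(S)$ for some $\beta$. In particular, if $\mathcal S'\subseteq\mathcal S$ and $S\in\operatorname{Filt}(\mathcal S')$, then $S\in\mathcal S'$.

**Proof:** By tightness, the least $\alpha$ with $f(S)\subseteq N^\alpha$ is a successor $\beta+1$. The induced map $S\to\operatorname{gr}^\beta N$ is non-zero, so it is an isomorphism. For the last statement, take $f$ to be the identity. ∎

**Lemma 3.3.** If $\mathcal S$ is a tight semibrick, then $\operatorname{Filt}(\mathcal S)$ is closed under kernels, cokernels, extensions and direct sums.

**Proof:** For extensions and direct sums we concatenate filtrations.

Fix an $\mathcal S$-filtration of a module $N$. A submodule $U$ and its quotient $N/U$ inherit chains, and there are exact sequences
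$$0\to\operatorname{gr}^\beta U\to\operatorname{gr}^\beta N\to\operatorname{gr}^\beta(N/U)\to0.$$
Call $U$ *adapted* if each $\operatorname{gr}^\beta U$ is either zero or all of $\operatorname{gr}^\beta N$. The inherited chains on $U$ and $N/U$ are then $\mathcal S$-filtrations. We note three facts.

* The union of an increasing family of adapted submodules is adapted.
* If $U$ is adapted in $N$ and $U'/U$ is adapted in $N/U$, then $U'$ is adapted in $N$.
* The image of a map from a member of $\mathcal S$ is adapted, by Lemma 3.2.

Now let $f:L\to N$ be a map, where $L$ has an $\mathcal S$-filtration $(L^\alpha)$. The module $f(L^{\alpha+1})/f(L^\alpha)$ is the image of the induced map
$$f^\alpha:\operatorname{gr}^\alpha L\to N/f(L^\alpha).$$
By the three facts and transfinite induction, every $f(L^\alpha)$ is adapted. Hence $\operatorname{coker}f\in\operatorname{Filt}(\mathcal S)$.

The kernel of $f^\alpha$ is $\operatorname{gr}^\alpha(\ker f)$, and $f^\alpha$ is zero or injective by Lemma 3.2. So $\ker f$ is adapted in $L$ and lies in $\operatorname{Filt}(\mathcal S)$. ∎

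### 3.2 From bricks to localising subcategories

Let $\Gamma$ be a graded algebra. We call an ungraded $\Gamma$-module *gradable* if it underlies a graded module. Semibricks are always taken in the category of ungraded modules.

**Lemma 3.4.** Let $X\in\operatorname{per}A$ be formal. Suppose that $\Gamma=\operatorname{End}^*(X)$ has arbitrarily large tight semibricks consisting of gradable modules. Then $\mathsf D(A)$ has a proper class of localising subcategories.

**Proof:** Let $H(Y)=\operatorname{Hom}^*(X,Y)$, regarded as an ungraded $\Gamma$-module. The functor $H$ preserves coproducts, since $X$ is compact, and $H(Y[1])\cong H(Y)$. A triangle $Y\to Y'\to Y''\to Y[1]$ gives an exact sequence
$$H(Y)\to H(Y')\to H(Y'')\to H(Y)\to H(Y').$$
Let $\mathcal S$ be a tight semibrick of gradable modules. By Lemma 3.3, for each $\mathcal S'\subseteq\mathcal S$ the subcategory
$$\mathsf L(\mathcal S')=\{Y\in\mathsf D(A)\mid H(Y)\in\operatorname{Filt}(\mathcal S')\}$$
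is localising.

Choose a grading on each $S\in\mathcal S$ and regard it as a dg module with zero differential. Since $\operatorname{Loc}(X)\simeq\mathsf D(\Gamma)$, there is an object $Y_S\in\operatorname{Loc}(X)$ with $H(Y_S)\cong S$. The subcategory $\mathsf L(\mathcal S\smallsetminus\{S\})$ contains every $Y_T$ with $T\neq S$. By Lemma 3.2 it does not contain $Y_S$. ∎

## 4 Kronecker modules with two filtrations

A *Kronecker module* $N$ is a pair of linear maps $p,q:N_1\to N_2$. In this section we construct Kronecker modules from a vector space with two independent filtrations.

### 4.1 Separated modules

Define descending chains of subspaces of $N_2$ by $\mathsf F^0N=\mathsf G^0N=N_2$ and
$$\mathsf F^{n+1}N=p\big(q^{-1}(\mathsf F^nN)\big),\qquad \mathsf G^{n+1}N=q\big(p^{-1}(\mathsf G^nN)\big).$$
Homomorphisms preserve these subspaces.

**Definition 4.1.** A Kronecker module $N$ is *separated* if $p$ and $q$ are injective and $\bigcap_n\mathsf F^nN=\bigcap_n\mathsf G^nN=0$.

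Submodules of separated modules are separated.

**Lemma 4.2.** If $(C^\alpha)$ is a chain in $N$ with separated factors, then every $N/C^\alpha$ is separated.

**Proof:** Passing to a quotient, we may assume that $\alpha=0$ and $C^0=0$. A non-zero $u\in N_1$ lies in $C^{\beta+1}\smallsetminus C^\beta$ for some $\beta$, and then $pu$ and $qu$ lie outside $C^\beta$. So $p$ and $q$ are injective on $N$. The same argument applies to every $N/C^\beta$.

We claim that $\mathsf F^nN\cap C^\beta=\mathsf F^nC^\beta$. Suppose that $pu\in C^\beta$ and $qu\in\mathsf F^{n-1}N$. Then $u\in C^\beta$, because $p$ is injective on $N/C^\beta$. By induction on $n$ we have $qu\in\mathsf F^{n-1}C^\beta$, which proves the claim.

A non-zero element of $\bigcap_n\mathsf F^nN$ lies in some $C^{\beta+1}\smallsetminus C^\beta$. By the claim it gives a non-zero element of $\bigcap_n\mathsf F^n(\operatorname{gr}^\beta N)$, which is impossible. The argument for $\mathsf G$ is symmetric. ∎

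### 4.2 The modules $B(\phi)$

Let $U$ be a non-zero vector space. Let $P=U((t))$ be the space of Laurent series with coefficients in $U$, and put $P^n=t^nU[[t]]$. The subspaces $P^n$ define a complete linear topology on $P$.

Let $\phi:P\to P$ be an injective linear map whose graph is dense in $P\times P$, and put
$$V(i,j)=P^i\cap\phi^{-1}(P^j).$$
Both $V(0,0)$ and $\phi(V(0,0))$ are dense in $P^0$. Moreover
$$V(i,j)=V(i+m,j)+V(i,j+n)\qquad\text{for all } m,n\geq0.\tag{1}$$
Indeed, for $v\in V(i,j)$ we can choose $v'\in v+P^{i+m}$ with $\phi(v')\in P^{j+n}$, and write $v=(v-v')+v'$.

**Definition 4.3.** The Kronecker module $B=B(\phi)$ has $B_1=\bigoplus_{i\in\mathbb Z}B_{1,i}$ and $B_2=\bigoplus_{i\in\mathbb Z}B_{2,i}$, where
$$B_{1,i}=V(i+1,-i),\qquad B_{2,i}=V(i,-i).$$
The maps $p:B_{1,i}\to B_{2,i}$ and $q:B_{1,i}\to B_{2,i+1}$ are the inclusions. We call $i$ the *weight*.

Induction on $n$ gives
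$$\mathsf F^nB=\bigoplus_iV(i+n,-i),\qquad \mathsf G^nB=\bigoplus_iV(i,-i+n),\tag{2}$$
where the $i$th summand lies in $B_{2,i}$. Since $\phi$ is injective, $B$ is separated.

For any integers $d$ and $e$, we can place $B_{1,i}$ in degree $i(e-d)$ and $B_{2,i}$ in degree $i(e-d)+d$. Then $p$ has degree $d$ and $q$ has degree $e$. So $B$ is gradable for every grading of the Kronecker quiver.

**Lemma 4.4.** Let $C\subseteq B$ be a submodule with $B/C$ separated. If $C$ contains the subspace $V(m,0)$ of $B_{2,0}$ for some $m\geq0$, then $C=B$.

**Proof:** Suppose that $C$ contains the subspace $V(i+m,-i)$ of $B_{2,i}$. By (1) and (2), the image of $B_{2,i}$ in $B/C$ lies in $\mathsf G^n(B/C)$ for every $n$. Hence $B_{2,i}\subseteq C$. Symmetrically, the same conclusion holds if $C$ contains the subspace $V(i,-i+m)$ of $B_{2,i}$. In particular $B_{2,0}\subseteq C$.

Now assume $B_{2,i}\subseteq C$. Since $p$ and $q$ are injective on $B/C$, both $B_{1,i}$ and $B_{1,i-1}$ lie in $C$. So $C$ contains
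$$qB_{1,i}=V(i+1,-i)\subseteq B_{2,i+1}\qquad\text{and}\qquad pB_{1,i-1}=V(i,-i+1)\subseteq B_{2,i-1}.$$
By the first paragraph, $C$ contains $B_{2,i+1}$ and $B_{2,i-1}$. Induction in both directions gives $C=B$. ∎

The next lemma is the source of tightness. It is where we use the completeness of $P$.

**Lemma 4.5.** Let $(C^\alpha)_{\alpha\leq\mu}$ be a chain in $B$ of limit length with separated factors. Then $C^\alpha=B$ for some $\alpha<\mu$.

**Proof:** Every $B/C^\alpha$ is separated by Lemma 4.2. For $v\in V(i,-i)$, write $v^{(i)}$ for the corresponding element of $B_{2,i}$.

Let $v\in V(m,0)$ and $0\leq j\leq m$. For each $0\le i<j$, the vector $v$ defines an element $u\in B_{1,i}$ with $pu=v^{(i)}$ and $qu=v^{(i+1)}$. This has two consequences, for any $\alpha$.

(a) If $v^{(0)}\in C^\alpha$, then $v^{(j)}\in C^\alpha$.

(b) If the image of $v^{(j)}$ lies in $\mathsf F^h(B/C^\alpha)$, then the image of $v^{(0)}$ lies in $\mathsf F^{h+j}(B/C^\alpha)$.

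Suppose that $C^\alpha\neq B$ for all $\alpha<\mu$. Starting from $\alpha_0=0$ and $m_0=0$, we make the following choices recursively.

* By Lemma 4.4, choose $v_n\in V(m_n,0)$ with $v_n^{(0)}\notin C^{\alpha_n}$.
* Choose $\alpha_{n+1}$ with $\alpha_n<\alpha_{n+1}<\mu$ and $v_n^{(0)}\in C^{\alpha_{n+1}}$.
* Choose $m_{n+1}>m_n$ such that the image of $v_n^{(0)}$ is not in $\mathsf F^{m_{n+1}}(B/C^{\alpha_n})$.

The series $w_n=\sum_{l\geq n}v_l$ converge in $P$. Choose $j\geq0$ with $\phi(w_0)\in P^{-j}$. Each $w_n$ differs from $w_0$ by an element of $V(0,0)$, so $w_n\in V(m_n,-j)$. Fix $r$ with $m_r\geq j$. By (a) and (2), for all $n\geq r$ we have
$$w_r^{(j)}=\big(v_r^{(j)}+\dots+v_{n-1}^{(j)}\big)+w_n^{(j)}\in C^{\alpha_n}+\mathsf F^{m_n-j}B.$$
Let $\delta=\sup_n\alpha_n\leq\mu$. Since $B/C^\delta$ is separated, $w_r^{(j)}$ lies in $C^\delta$. Hence it lies in $C^{\alpha_n}$ for some $n\geq r$.

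For this $n$ we have $v_n^{(j)}\equiv-w_{n+1}^{(j)}$ modulo $C^{\alpha_n}$. So the image of $v_n^{(j)}$ lies in $\mathsf F^{m_{n+1}-j}(B/C^{\alpha_n})$. By (b), this contradicts the choice of $m_{n+1}$. ∎

### 4.3 Choosing the maps $\phi$

Let $\lambda_0\geq|k|$ be any infinite cardinal. Put $\lambda_{n+1}=2^{\lambda_n}$, $\lambda=\sup_n\lambda_n$ and $\kappa=2^\lambda$. Then $\kappa=\prod_n2^{\lambda_n}=\lambda^{\aleph_0}$.

Take $U$ of dimension $\lambda$. Each $P^n$ has cardinality $\kappa$, whereas a subspace of dimension less than $\kappa$ has cardinality less than $\kappa$. A continuous linear map $P^0\to P$ is determined by its restriction to $U[t]$, so there are at most $\kappa^\lambda=\kappa$ such maps.

**Lemma 4.6.** There are injective linear maps $\phi_a:P\to P$, for $a<\kappa$, with dense graphs and the following property. Suppose that $f,g:P^0\to P$ are continuous linear maps with
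$$g\phi_a(v)=\phi_bf(v)\qquad\text{for all } v\in P^0\cap\phi_a^{-1}(P^0).$$
Then $g$ is a scalar multiple of the inclusion, and $g=0$ if $a\neq b$.

**Proof:** We build each $\phi_a$ as the union of injective linear maps defined on subspaces $D_a$, starting from $D_a=0$. There are $\kappa$ tasks, of the three kinds below, and we well-order them in type $\kappa$. Each task enlarges at most two of the $D_a$ by finitely many dimensions, and we take unions at limit stages. At every stage, therefore, $D_a$ and $\phi_a(D_a)$ have cardinality less than $\kappa$.

*Task 1: given $a$ and $x\in P$, arrange that $x\in D_a$.* If $x\notin D_a$, send it to any vector outside $\phi_a(D_a)$.

*Task 2: given $a$, $n$ and $x,y\in P$, make the graph of $\phi_a$ meet $(x+P^n)\times(y+P^n)$.* Send a vector of $x+P^n$ outside $D_a$ to a vector of $y+P^n$ outside $\phi_a(D_a)$.

*Task 3: given $(a,b,f,g)$ for which the conclusion about $g$ fails, make the displayed equation fail.* We use the following observation. If $h:P^0\to P$ is a non-zero linear map and $z\in P$, then $\{w\mid h(w)\neq z\}$ contains an affine hyperplane of $P^0$. It therefore contains a vector outside $\phi_a(D_a)$.

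Pick $v\in P^0\smallsetminus D_a$. In each of the following cases we choose $w\in P^0\smallsetminus\phi_a(D_a)$ and put $\phi_a(v)=w$.

*Case 1: $a\neq b$.* First extend $\phi_b$ so that $f(v)\in D_b$. Since $g\neq0$, we can choose $w$ with $g(w)\neq\phi_bf(v)$.

*Case 2: $a=b$ and $f(v)=x+cv$, with $x\in D_a$ and $c\in k$.* Since $g$ is not $c$ times the inclusion, we can choose $w$ with $g(w)-cw\neq\phi_a(x)$.

*Case 3: $a=b$ and $f(v)\notin D_a+kv$.* Choose any $w$. Then send $f(v)$ to a vector which lies outside $\phi_a(D_a)+kw$ and differs from $g(w)$.

In each case $v$ and $\phi_a(v)$ lie in $P^0$ and $g\phi_a(v)\neq\phi_bf(v)$. Later extensions preserve this. ∎

**Theorem 4.7.** For the maps of Lemma 4.6, the modules $B(\phi_a)$ with $a<\kappa$ form a tight semibrick.

**Proof:** Let $h:B(\phi_a)\to B(\phi_b)$ be a homomorphism. The maps $p$ and $q$ are homogeneous for the weight, so each homogeneous component of $h$ is a homomorphism. We may therefore assume that $h$ raises weights by a fixed integer $s$.

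Write $V_a$ and $V_b$ for the spaces attached to $\phi_a$ and $\phi_b$. Restricting $h$ to $B(\phi_a)_{2,0}$ gives a linear map
$$e:V_a(0,0)\to V_b(s,-s)\subseteq P.$$
By (2), for all $n\ge 0$ we have
$$e(V_a(n,0))\subseteq P^{s+n},\qquad \phi_be(V_a(0,n))\subseteq P^{-s+n}.$$
Both $V_a(0,0)$ and $\phi_a(V_a(0,0))$ are dense in $P^0$. So $e$ and $\phi_be\phi_a^{-1}$ extend to continuous linear maps $f,g:P^0\to P$, and $g\phi_a=\phi_bf$ on $V_a(0,0)$.

By Lemma 4.6 we have $\phi_be=c\,\phi_a$ for a scalar $c$, and $c=0$ if $a\neq b$. Hence $e$ is $c$ times the inclusion. If $a=b$ and $s\neq0$, then $V_a(0,0)\not\subseteq V_a(s,-s)$ by density, so again $c=0$.

Thus $h$ vanishes on $B(\phi_a)_{2,0}$, after subtracting $c\cdot\mathrm{id}$ in the case $a=b$ and $s=0$. The image of this map is separated, so it is zero by Lemma 4.4. This shows that the modules form a semibrick.

Finally, let $(N^\alpha)_{\alpha\le\mu}$ be a filtration of limit length by these modules, and let $f:B(\phi_a)\to N^\mu$ be a map. The factors of the chain $f^{-1}(N^\alpha)$ embed in those of $(N^\alpha)$, so they are separated. Tightness follows from Lemma 4.5. ∎

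Since $\lambda_0$ was arbitrary, these semibricks are arbitrarily large.

## 5 Localising subcategories from Kronecker modules

We now carry these semibricks over to two kinds of graded algebra. Let $\mathcal S$ be a semibrick as in Theorem 4.7.

**Lemma 5.1.** Let $\Gamma\to K$ be a surjection of graded algebras, where $K$ is the Kronecker algebra with any degrees on its arrows. Then $\mathcal S$ restricts to a tight semibrick of gradable $\Gamma$-modules.

**Proof:** Restriction along a surjection changes neither homomorphisms nor submodules, and it preserves gradability. Let $B\in\mathcal S$, let $(N^\alpha)_{\alpha\le\mu}$ be an $\mathcal S$-filtration of $\Gamma$-modules of limit length, and let $f:B\to N^\mu$ be a map. Then $f^{-1}(N^\alpha)$ is a chain of Kronecker submodules of $B$ with separated factors, and Lemma 4.5 applies. ∎

The *barbell algebra* has two vertices, a loop $x$ at the first, a loop $y$ at the second, and an arrow $a$ between them, with relations $x^2=y^2=0$. It is isomorphic to its opposite algebra. We write a module $N$ as a linear map $a:N_1\to N_2$ together with square-zero endomorphisms $x$ of $N_1$ and $y$ of $N_2$, and we compose these as functions.

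**Lemma 5.2.** For any degrees of $x$, $a$ and $y$, the barbell algebra has arbitrarily large tight semibricks of gradable modules.

**Proof:** For a Kronecker module $B$, define a barbell module $\Theta B$ by $(\Theta B)_1=B_1\oplus B_1$, $(\Theta B)_2=B_1\oplus B_2$ and
$$x(u,u')=(0,u),\qquad a(u,u')=(u',qu),\qquad y(u,v)=(0,pu).$$
For a barbell module $N$, define a Kronecker module $\rho N$ by
$$(\rho N)_1=\ker(ya),\qquad(\rho N)_2=\ker y,\qquad p=yax,\qquad q=a.$$

A map $h:\Theta B\to N$ gives a map $f:B\to\rho N$ by $f_1(u)=h_1(u,0)$ and $f_2(v)=h_2(0,v)$. Conversely, any $f$ arises in this way from the unique map
$$h_1(u,u')=f_1(u)+xf_1(u'),\qquad h_2(u,v)=axf_1(u)+f_2(v).$$
So $\Theta$ is left adjoint to $\rho$. If $p$ is injective on $B$, then in $\Theta B$ we have $\ker(ya)=B_1\oplus0$ and $\ker y=0\oplus B_2$. The unit $B\to\rho\Theta B$ is then an isomorphism. It follows that $\Theta\mathcal S$ is a semibrick of the same size as $\mathcal S$.

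Let $(N^\alpha)_{\alpha\le\mu}$ be a $\Theta\mathcal S$-filtration of limit length. Let $h:\Theta B\to N^\mu$ be a map with $B\in\mathcal S$, and let $f:B\to\rho N^\mu$ be its adjoint. The modules $\rho N^\alpha=\rho N^\mu\cap N^\alpha$ form a chain in $\rho N^\mu$. Since $\rho$ is left exact, the factors of this chain embed in members of $\mathcal S$. By Lemma 4.5 applied to $f^{-1}(\rho N^\alpha)$, the map $f$ lands in $\rho N^\alpha$ for some $\alpha<\mu$. Then $h$ lands in $N^\alpha$, so $\Theta\mathcal S$ is tight.

Finally, grade $B$ so that $q$ has degree $|a|$ and $p$ has degree $|x|+|a|+|y|$. Raise degrees by $|x|$ in the second summand of $(\Theta B)_1$, and by $|x|+|a|$ in the first summand of $(\Theta B)_2$. This makes $\Theta B$ a graded module. ∎

Lemmas 3.4, 5.1 and 5.2 give the following criterion.

**Theorem 5.3.** Let $A$ be a proper dg algebra and let $X\in\operatorname{per}A$ be formal. Suppose that $\operatorname{End}^*(X)$ surjects onto a graded Kronecker algebra, or is a graded barbell algebra. Then $\mathsf D(A)$ has a proper class of localising subcategories.

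**Corollary 5.4.** If $\operatorname{per}A$ contains an exceptional pair $(E,F)$ with $\dim\operatorname{Hom}^*(E,F)\geq2$, then $\mathsf D(A)$ has a proper class of localising subcategories.

**Proof:** Choose cocycles representing a homogeneous basis of $\operatorname{Hom}^*(E,F)$. Together with the identities of $E$ and $F$, they span a quasi-isomorphic dg subalgebra of $\operatorname{REnd}(E\oplus F)$. So $E\oplus F$ is formal. Its graded endomorphism algebra is the path algebra of at least two parallel arrows, and this surjects onto a graded Kronecker algebra. ∎

**Remark 5.5.** The localising subcategories generated by the objects $Y_S$ of Lemma 3.4 contain no non-zero perfect complex. Indeed, they lie in $\operatorname{Loc}(X)$, where $H$ detects zero objects. For a non-zero object $Y$ of one of them, $H(Y)$ therefore contains one of our infinite dimensional bricks. But $H(Y)$ is finite dimensional when $Y$ is perfect. So no classification of thick subcategories of $\operatorname{per}A$ can distinguish them.

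## 6 Algebras with a full exceptional sequence

We show that only Dynkin quivers escape Corollary 5.4. We use the standard description of $\operatorname{per}kQ$ for a Dynkin quiver $Q$ [Ha]. Every indecomposable object is exceptional and lies in the Auslander–Reiten orbit of a projective module. The classes of the indecomposable objects in the Grothendieck group are exactly the roots.

**Lemma 6.1.** Let $Q$ be a connected Dynkin quiver, and let $L,L'\in\operatorname{per}kQ$ be indecomposable. Then some indecomposable $X$ has both $\operatorname{Hom}^*(X,L)\neq0$ and $\operatorname{Hom}^*(X,L')\neq0$.

**Proof:** The Euler form gives non-zero linear functions $\ell=\chi(-,L)$ and $\ell'=\chi(-,L')$. Let $R$ be the set of roots on which $\ell$ is non-zero, and let $W$ be its span.

Suppose that a root $\beta\notin R$ is not orthogonal to some $\alpha\in R$. Then the root $\alpha-(\alpha,\beta)\beta$ lies in $R$, so $\beta\in W$. Hence every root lies in $W$ or in $W^\perp$. The root system is irreducible, so $W$ is the whole space. Therefore $\ell'$ is non-zero on some root in $R$, and we take an indecomposable $X$ of that class. ∎

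**Lemma 6.2.** Let $A$ be a proper dg algebra such that $\dim\operatorname{Hom}^*(E,F)\leq1$ for every exceptional pair $(E,F)$ in $\operatorname{per}A$. Let $(E_1,\dots,E_n)$ be an exceptional sequence. Then the thick subcategory $\mathsf C$ that it generates has a generator $T$ with $\operatorname{End}^*(T)=kQ$ concentrated in degree zero, where $Q$ is a disjoint union of Dynkin quivers.

**Proof:** We use induction on $n$, the case $n=1$ being clear. Let $\mathsf C'$ be the thick subcategory generated by $E_1,\dots,E_{n-1}$. By induction $\mathsf C'\simeq\operatorname{per}kQ'$, where $Q'$ is a disjoint union of Dynkin quivers.

The inclusion of $\mathsf C'$ has a right adjoint [Bo]. So there is an object $L\in\mathsf C'$ with
$$\operatorname{Hom}^*(X,L)\cong\operatorname{Hom}^*(X,E_n)$$
naturally in $X\in\mathsf C'$. For indecomposable $X$ the pair $(X,E_n)$ is exceptional, so this space has dimension at most one. By Lemma 6.1, the object $L$ has at most one indecomposable summand in each block of $\mathsf C'$.

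We apply a suitable power of the Auslander–Reiten translation to the projective generator of each block. This gives a generator $T'$ of $\mathsf C'$ with $\operatorname{End}^*(T')=kQ'$ which has $L$ as a direct summand. Put $T=T'\oplus E_n$. We have $\operatorname{Hom}^*(E_n,T')=0$. The space $\operatorname{Hom}^*(T',E_n)\cong\operatorname{Hom}^*(T',L)$ is concentrated in degree zero and is a projective $kQ'$-module.

It follows that $\operatorname{End}^*(T)=kQ$, where $Q$ is obtained from $Q'$ by adding one vertex, joined by at most one arrow to each component. In particular $Q$ is a disjoint union of trees, and $\mathsf C\simeq\operatorname{per}kQ$.

Suppose that some component of $Q$ is not Dynkin. Then it has a full subquiver of type $\widetilde D$ or $\widetilde E$, with null root $\delta$. Choose a leaf $v$ of this subquiver with $\delta_v=1$. Its neighbour $w$ has $\delta_w=2$. Removing $v$ leaves a Dynkin quiver, and the restriction of $\delta$ is its highest root. Let $X$ be the corresponding indecomposable module, and let $S_v$ be the simple module at $v$.

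Both modules are exceptional and their supports are disjoint, so there are no homomorphisms between them. The only arrow joining their supports lies between $v$ and $w$. Hence $\operatorname{Ext}^1$ between them has dimension $2$ in one direction and vanishes in the other. This exceptional pair contradicts our hypothesis. ∎

**Theorem 6.3.** Let $A$ be a proper dg algebra such that $\operatorname{per}A$ has a full exceptional sequence. Then exactly one of the following holds.

1. $\mathsf D(A)\simeq\mathsf D(kQ)$ for a disjoint union $Q$ of Dynkin quivers. There are finitely many localising subcategories, and each is generated by perfect complexes.
2. $\mathsf D(A)$ has a proper class of localising subcategories.

**Proof:** If some exceptional pair has $\dim\operatorname{Hom}^*(E,F)\geq2$, then statement 2 holds by Corollary 5.4. Otherwise Lemma 6.2 gives a generator of $\operatorname{per}A$ with graded endomorphism algebra $kQ$ in degree zero. Then $\mathsf D(A)\simeq\mathsf D(kQ)$, and statement 1 holds by Lemma 2.3. ∎

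The standard modules of a quasi-hereditary algebra form a full exceptional sequence (see [CPS]). So we have a direct consequence.

**Corollary 6.4.** The localising subcategories of the derived category of a quasi-hereditary algebra form a set if and only if the algebra is derived equivalent to a product of path algebras of Dynkin quivers.

This applies to Schur algebras and to the blocks of category $\mathcal O$. It also applies to all algebras whose quiver has no oriented cycles, and to all algebras of global dimension at most two [DR].

## 7 Localising subcategories for gentle algebras

A gentle algebra need not have any exceptional objects, so we return to the geometric model. Let $\Lambda$, $\Sigma$ and $M$ be as in Section 2.2.

**Lemma 7.1.** If $\Sigma$ is not a disc with at most one puncture, then $\mathsf D(\Lambda)$ has a proper class of localising subcategories.

**Proof:** One of the following three cases occurs. In each we choose arcs $\gamma$ and $\gamma'$, and apply Theorems 2.4 and 5.3 to $X=X_\gamma\oplus X_{\gamma'}$.

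*Case 1: two boundary components carry marked points.* Let $\gamma$ be a simple arc joining them. Let $\gamma'$ be its image under the Dehn twist about a curve parallel to the first component. The two arcs can be drawn with disjoint interiors, and they occur in the same order at both end points. Their complement has two components, and each meets one of the two boundary components. So $X$ is formal and $\operatorname{End}^*(X)$ is a graded Kronecker algebra.

*Case 2: $\Sigma$ has positive genus.* Choose simple closed arcs at one marked point, with disjoint interiors, whose half-edges occur in the order $\gamma,\gamma',\gamma,\gamma'$. A neighbourhood of their union is a torus with one boundary component, so their complement is connected and meets $\partial\Sigma$. Hence $X$ is formal.

The algebra $\operatorname{End}^*(X)$ is generated by the two identities and the three consecutive angles. The first and third angles are parallel. The quotient by the ideal generated by the middle angle is a graded Kronecker algebra.

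*Case 3: $\Sigma$ is a disc with at least two punctures.* Choose simple closed arcs at one marked point, each enclosing a single puncture, whose half-edges occur in the order $\gamma,\gamma,\gamma',\gamma'$. Every component of their complement meets $\partial\Sigma$, so $X$ is formal. The three consecutive angles are a loop $x$, an arrow $a$ and a loop $y$, and the only relations are $x^2=y^2=0$. So $\operatorname{End}^*(X)$ is a graded barbell algebra. ∎

**Lemma 7.2.** If $\Sigma$ is a disc with at most one puncture, then $\mathsf D(\Lambda)$ has finitely many localising subcategories, and each is generated by perfect complexes.

**Proof:** Suppose first that there is no puncture. Take the arcs joining one marked point to each of the others. By Theorem 2.4, they give a formal generator whose endomorphism algebra is a graded path algebra of type $A$. After shifting its summands we may assume that the grading is trivial, and Lemma 2.3 applies.

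Now suppose that there is one puncture, and let $m=|M|$. Take the $m$ arcs which join consecutive marked points along the boundary. Their union is a circle containing $M$, and $\Sigma$ retracts onto it. So every arc is homotopic to a concatenation of them. By Theorem 2.4 we have $\mathsf D(\Lambda)\simeq\mathsf D(\Gamma)$, where $\Gamma$ is a graded cyclic quiver with $m$ vertices modulo all paths of length two.

Let $\Pi$ be the Koszul dual of $\Gamma$. This is the path algebra of a cyclic quiver without relations, with an arrow of degree $1-d$ for each arrow of $\Gamma$ of degree $d$. The sum $S$ of the simple modules at the vertices is perfect over $\Pi$, and $\operatorname{REnd}_\Pi(S)\simeq\Gamma$. So we may identify $\mathsf D(\Lambda)$ with $\operatorname{Loc}(S)\subseteq\mathsf D(\Pi)$, and $\operatorname{per}\Lambda$ with the thick subcategory generated by $S$.

Let $z\in\Pi$ be the sum of all paths of length $2m$. It is central and homogeneous of even degree. It therefore defines a map $Y\to Y[|z|]$ for every dg module $Y$, and we write $Y/z$ for its cone.

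Let $Y\in\operatorname{Loc}(S)$. Every cohomology class of $Y$ is killed by a power of $z$, so the homotopy colimit of $Y\to Y[|z|]\to Y[2|z|]\to\cdots$ is zero. Hence $Y[1]$ is a homotopy colimit of the cones of the powers of $z$. Each of these cones is an iterated extension of shifts of $Y/z$. Thus $\operatorname{Loc}(Y)=\operatorname{Loc}(Y/z)$.

Graded $\Pi$-modules have projective dimension at most one, so $Y/z$ is isomorphic to its cohomology. This cohomology is killed by $z^2$, so it is a graded module over the Nakayama algebra $\Pi/(z^2)$. Every such module is a direct sum of shifts of the uniserial modules of length at most $4m$.

These uniserial modules are finite in number up to shift, and they lie in the thick subcategory generated by $S$. Every localising subcategory of $\operatorname{Loc}(S)$ is generated by those of them that it contains. ∎

Lemmas 7.1 and 7.2, together with the result of [N2] recalled in Section 2.1, give the main theorem.

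**Theorem 7.3.** Let $\Lambda=kQ/I$ be a connected finite dimensional graded gentle algebra. The following are equivalent.

1. The localising subcategories of $\mathsf D(\Lambda)$ form a set.
2. They are finite in number.
3. The map $\mathsf T\mapsto\operatorname{Loc}(\mathsf T)$ is an isomorphism from the poset of thick subcategories of $\operatorname{per}\Lambda$ to the poset of localising subcategories of $\mathsf D(\Lambda)$.
4. The surface of $\Lambda$ is a disc with at most one puncture.
5. Either $Q$ is a tree, or it has exactly one cycle and this cycle is oriented with full relations.

If these conditions fail, then every partially ordered set embeds in the lattice of localising subcategories of $\mathsf D(\Lambda)$.

The answer does not depend on the grading. For the algebras of finite global dimension considered in [Pa] there are no punctures. So their thick subcategories account for all localising subcategories precisely when $Q$ is a tree.

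## 8 Examples

**Example 8.1.** We give the algebra promised in Remark 1.1. Let $\Lambda$ have arrows $a:1\to2$ and $b:2\to1$, with the single relation that the cycle at vertex $1$ is zero. This is the Auslander algebra of $k[x]/(x^2)$. It has dimension five, it has five indecomposable modules, and its derived category is discrete [Vo].

The projective module $P_1$ has top $S_1$ and socle $S_2$, and there is an exact sequence
$$0\to P_1\to P_2\to S_2\to0.$$
It follows that $(S_2,P_1)$ is an exceptional pair with
$$\operatorname{Hom}(S_2,P_1)\cong k\cong\operatorname{Ext}^1(S_2,P_1).$$
By Corollary 5.4, $\mathsf D(\Lambda)$ has a proper class of localising subcategories. The two arrows of the Kronecker algebra have degrees $0$ and $1$ here. So the objects we construct have cohomology in infinitely many degrees, in both directions.

If we also set the cycle at vertex $2$ equal to zero, the surface becomes a once-punctured disc. By Theorem 7.3, the resulting four-dimensional algebra has only finitely many localising subcategories.

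**Example 8.2.** We justify Remark 1.2. The algebra $R=k[x,y,z]/(x,y,z)^2$ has wild representation type and is not derived equivalent to a Dynkin quiver. It is commutative and its spectrum is a point, so by [N1] the only localising subcategories of $\mathsf D(R)$ are $0$ and $\mathsf D(R)$. Thus Theorem 6.3 fails for arbitrary finite dimensional algebras. This algebra has infinite global dimension. Algebras of finite global dimension which are not gentle and have no full exceptional sequence remain open in general.
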